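# Orbit percentages and the amount of chaos in the Hénon–Heiles system at low energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical classifications of Hénon–Heiles orbits find no chaos at low energy $h$. We replace this observation by proved laws valid as $h\to0$. Orbits librating about the three straight-line oscillations occupy the fraction $4\sqrt h/(\sqrt3\pi)+O(h^{3/2})$ of the energy surface, and loop orbits occupy almost all of the rest. The complement of the KAM tori of these two families, which contains every chaotic orbit, has measure at most $h^{(1/14-o(1))/h}$. This is smaller than every bound $e^{-c/h}$. Outside an invariant layer of measure at most $\exp[-(\pi\sqrt3/14-o(1))h^{-3/2}]$, the mean Lyapunov exponent is at most $\exp(-e^{1/h})$. The Kolmogorov–Sinai entropy obeys the same bound as the layer.

## 1 Introduction

Hénon and Heiles [HH64] introduced their potential to test whether a star in an axisymmetric galaxy has a third isolating integral. They found regular motion at low energy and widespread irregular motion near the escape energy $1/6$. Gustavson [G66] constructed a formal third integral. Zotos [Z15] classified large grids of orbits and followed the percentage of each family as the energy varies. He reported only box and 1:1 orbits at low energy, and detected chaos and secondary resonances from $h\approx0.08$ upwards.

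Rigorous work at low energy rests on the normal form, which yields periodic orbits and invariant tori [B73, CKR83]. More recently, Costin, Costin and Sehgal [CCS24] described the slow evolution for times small compared with $h^{-3/2}$. Grotta-Ragazzo, Liu and Salomão [GLS25] obtained infinitely many periodic orbits at every small energy. Symbolic dynamics is known at the escape energy [AZ01].

For the percentages themselves, the strongest general tool known to us is Neishtadt's theory [N81, N84, AKN06]. On regions away from separatrices, it bounds the set without invariant tori by $e^{-c/h}$, with $c$ unspecified. Biasco and Chierchia [BC19] obtain exponential bounds that include separatrices, for generic nearly integrable mechanical systems.

We go beyond the scale $e^{-c/h}$ in two ways, on the whole energy surface and with no genericity assumption. For the set without tori we gain a factor $\log(1/h)$ in the exponent. For the entropy we reach the exponent $h^{-3/2}$. Both constants are explicit. We have not found either estimate in the literature.

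Several ideas are borrowed. The link between averaging remainders and complex-time singularities is due to Fontich and Simó [FS90] and Treschev [T03], and Lemma 2 is a version of it with polynomial control of the parameters. Averaging near rational frequencies is Lochak's method [L92]. Stochastic layers are estimated in [T98]. Lemma 3 is the step that lets us ignore the unknown inner structure of the resonances.

Section 2 reduces the system to one and a half degrees of freedom. Section 3 contains the tools, Section 4 states and proves the results, and Section 5 discusses them.

## 2 Properties of the Hénon–Heiles system

The Hamiltonian is
$$H=\tfrac12(\dot x^2+\dot y^2+x^2+y^2)+x^2y-\tfrac13y^3 .$$
With $z=y+ix$ the potential is $\frac12|z|^2-\frac13\operatorname{Re}z^3$. It is invariant under the rotation $z\mapsto e^{2\pi i/3}z$ and the reflection $z\mapsto\bar z$.

Let $\Sigma_h$ be the bounded component of $\{H=h\}$, let $\mu$ be its normalized Liouville measure, and let $\Lambda$ be the largest Lyapunov exponent. Throughout, $h$ is small, and $C,c>0$ denote constants independent of $h$.

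### 2.1 Normal form

Put
$$z=\alpha+\beta,\qquad \dot z=i(\alpha-\beta),\qquad \alpha=\sqrt{I_+}\,e^{i\theta_+},\qquad \beta=\sqrt{I_-}\,e^{-i\theta_-}.$$
Then $(I_\pm,\theta_\pm)$ are canonical, and the quadratic part of $H$ is $I=I_++I_-$. A harmonic orbit is an ellipse with angular momentum $L=I_+-I_-$. Its major axis makes the angle $-\psi/2$ with the $y$-axis, where $\psi=\theta_--\theta_+$.

For any $n$, an analytic symplectic change of variables that commutes with the symmetries brings $H$ to Birkhoff–Gustavson normal form up to degree $n$. By the rotation symmetry, the normal form is a polynomial in $I_\pm$, $(\alpha\beta)^3$ and $(\bar\alpha\bar\beta)^3$. It begins with [G66, CKR83]
$$I-\tfrac5{12}I^2+\tfrac7{12}L^2+p_3(I_+,I_-)-\tfrac{14}9\big[(\alpha\beta)^3+(\bar\alpha\bar\beta)^3\big],\tag{1}$$
where $p_3$ is a cubic polynomial.

Our constants depend on these coefficients, so we include a check. Write the cubic part of $H$ as $-(az^3+b\bar z^3)/6$, treating $z,\bar z$ as independent. The scaling $(z,\bar z)\mapsto(sz,\bar z/s)$ shows that the quartic terms are proportional to $ab$ and the term $(\alpha\beta)^3$ to $a^3b$. Both are linear in $b$.

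For $a=1$, $b=0$ the equations are $\ddot z+z=0$ and $\ddot{\bar z}+\bar z=z^2$. They are symplectically linearized by
$$z=\alpha+\beta,\qquad \bar z=\bar\alpha+\bar\beta+2\alpha\beta-\tfrac13(\alpha^2+\beta^2).$$
The terms linear in $b$ are the average of $-\bar z^3/6$ along the linear flow. This average is
$$\tfrac16(I_+^2+I_-^2-12I_+I_-)-\tfrac{14}9(\alpha\beta)^3,$$
in agreement with (1).

### 2.2 Reduction

In the normalizing variables, put
$$\tau=\theta_+,\quad I=hu,\quad I_-=hJ,\quad \xi=\sqrt J\,e^{i\psi},\quad \eta=\sqrt J\,e^{-i\psi}.$$
In the complex domain $\xi,\eta$ are independent and $J=\xi\eta$. Set $g_0(J)=\frac7{12}h(1-2J)^2$.

**Lemma 1.** *Fix $N$ and take $n=6N+12$. With $\tau$ as time, the flow on $\Sigma_h\cap\{J<4/5\}$ has a Hamiltonian $F(\xi,\eta,\tau)$, with $\dot\psi=\partial_JF$ and $\dot J=-\partial_\psi F$. It is holomorphic on*
$$|J|<\tfrac45,\qquad |\xi|,|\eta|<h^{-1/3},\qquad |\operatorname{Im}\tau|<1 .$$
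*There $|F-G|\le h^N$, where*
$$G=\Gamma(J,h^2\xi^3,h^2\eta^3),\qquad \Gamma(J,w)=g_0(J)+O(h^2+|w|),\tag{2}$$
*and $\Gamma$ is holomorphic for $|J|<4/5$, $|w|<c$. For bounded $\xi,\eta$,*
$$G=g_0(J)+h^2\Big[b(J)-\tfrac{14}9(1-J)^{3/2}(\xi^3+\eta^3)\Big]+O(h^3),\tag{3}$$
*with $b$ a polynomial.*

*Proof.* We have
$$\alpha,\bar\alpha=\sqrt{h(u-J)}\,e^{\pm i\tau},\qquad \beta=\sqrt h\,\eta e^{-i\tau},\qquad \bar\beta=\sqrt h\,\xi e^{i\tau}.$$
On the stated domain, with $|u-1|\le1/10$, all four are $O(h^{1/6})$. The remainder of the normal form is therefore $O(h^{(n+1)/6})$.

With $w=(h^2\xi^3,h^2\eta^3)$ we have $(\alpha\beta)^3=h(u-J)^{3/2}w_2$, and similarly for the conjugate. Thus $H=h$ reads $u+O(h+|w|)=1$. By Rouché's theorem it has a unique holomorphic solution $u$.

Since $I_+d\theta_++I_-d\theta_-=h(J\,d\psi+u\,d\tau)$, we may take $F=1+\frac5{12}h-u$. Define $G$ in the same way from the truncated normal form. Substituting (1) gives (2) and (3). ∎

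Both $F$ and $G$ are invariant under $(\psi,\tau)\mapsto(\psi+2\pi/3,\tau+2\pi/3)$. Since $\partial H/\partial I=1+O(h)$,
$$d\mu=(1+O(h))\,\frac{dJ\,d\psi\,d\tau}{4\pi^2}.\tag{4}$$
The reflection exchanges $I_+$ and $I_-$. Hence $\Sigma_h$ is covered by $\{J\le0.6\}$ and the mirror image of $\{J\le0.41\}$.

### 2.3 Loop and linear orbits

Near $J=1/2$, put $J=\frac12-\frac3{14}b'(\frac12)h+\sqrt h\,p$. By (3), the autonomous Hamiltonian in the variables $(p,\psi)$ is, up to a constant,
$$G/\sqrt h=h^{3/2}\big(\mathcal P+O(h)\big),\qquad \mathcal P=\tfrac73p^2-\tfrac7{18}\cos3\psi .\tag{5}$$
This holds uniformly on bounded complex sets.

The three minima of the pendulum $\mathcal P$ correspond to the three straight-line oscillations. On the level curves around them the major axis librates, and we call these orbits *linear*. On the other regular level curves of $G$ the ellipse precesses, and we call these orbits *loops*.

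The separatrices of $\mathcal P$ are $p=\pm\cos(3\psi/2)/\sqrt3$. They enclose the area $8/\sqrt3$. The motion on one of them is
$$3\psi=4\arctan e^{\lambda t}-\pi,\qquad \lambda=7/\sqrt3 .$$
It is holomorphic and bounded on every closed substrip of $|\operatorname{Im}t|<\kappa$, where
$$\kappa=\frac{\pi}{2\lambda}=\frac{\pi\sqrt3}{14}.\tag{6}$$

## 3 Description of the analytical methods

We write $\zeta$ for a point of the plane or cylinder, and $X_r$ for the complex $r$-neighbourhood of a real set $X$. In the plane, $J=|\zeta|^2/2$. All functions are real-analytic and $2\pi$-periodic in $\tau$.

### 3.1 Two standard results

There is an absolute constant $A$ for which the following hold. Let $0<\sigma\le1/2$, and let $\Delta$ be an interval of length at most $1/\sigma$. Suppose that $g(J)$ and $P$ are holomorphic in the complex $\sigma$-neighbourhood of $\{J\in\Delta\}$, with $|g|\le1/\sigma$ and $|P|\le\varepsilon\le\sigma^A$.

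**(I) Action–angle variables.** *Suppose $P$ is autonomous and $|g'|\ge\sigma$. On the $\sigma/2$-neighbourhood, a symplectic change within $\sigma^{-A}\varepsilon$ of the identity turns $g+P$ into a function of $J$ within $\sigma^{-A}\varepsilon$ of $g$. This holds on an annulus and, in Cartesian variables, on a disc.*

This is the Liouville–Arnold theorem, together with the convergence of the Birkhoff form in one degree of freedom. It follows from the usual quadratic iteration, whose only divisors are $kg'(J)$ with $k\neq0$.

**(II) KAM theorem.** *Suppose $P=P(J,\psi,\tau)$ and $|g''|\ge\sigma$. Then all of $\Delta\times\mathbb T^2$, except a set of measure at most $\sigma^{-A}\sqrt\varepsilon$, lies on analytic invariant tori with quasi-periodic motion. Each torus is a graph over $(\psi,\tau)$ within $\sigma^{-A}\sqrt\varepsilon$ of $J=\mathrm{const}$.*

This follows from [BC16, Theorem 1], whose constants are polynomial in the data. Apply that theorem to $v+v^2/2$, where $v=E+g+P$ and $E$ is conjugate to $\tau$, on the domain $J\in\Delta$, $|E+g|\le1/4$. The unperturbed Hessian determinant is $(1+E+g)g''$. The resulting tori project to invariant tori of $g+P$, and Fubini's theorem in $E$ gives the measure estimate.

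### 3.2 Averaging along imaginary time

**Lemma 2.** *Let $B$ be large, $1/B\le r\le1$ and $\log B\le S\le B$. Let $Z$ be autonomous, with flow $\phi^t$. Suppose that:*

- *for real $|s|\le S$, the map $\phi^{is}$ is defined on $X_{2r}$ and moves points by at most $B$;*
- *on the set swept out, and for $|\operatorname{Im}\tau|<r$, the function $P$ is holomorphic and $|P|\le\varepsilon_0\le B^{-12}$.*

*Then a $\tau$-periodic symplectic change, within $CB^6\varepsilon_0$ of the identity, turns $Z+P$ into $K+P_*$ on $X_{r/2}\times\{|\operatorname{Im}\tau|<r/2\}$. Here $K$ is autonomous, and*
$$|K-Z|\le2\varepsilon_0,\qquad |P_*|\le\exp\big[-(1-2/\log B)S\big].$$
*If $X$, $Z$ and $P$ are invariant under a rotation combined with a shift of $\tau$, then $K$ is invariant under that rotation.*

*Proof.* For $s\le S$ and $a\le r$, define
$$D(s,a)=\bigcup_{|s'|\le s}\phi^{is'}(X_a)\times\{|\operatorname{Im}\tau|<a\}.$$
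Cauchy's estimate gives $\|D\phi^{is'}\|\le CB^2$ on $X_r$. The inverse matrix has the same norm, because the determinant is one. Lifting segments by local inverses shows that $D(s,a)$ contains the $cd/B^2$-neighbourhood of $D(s,a-d)$.

Put $l=\log B$, $n=\lfloor S/l\rfloor$ and $d=r/(6n)\ge1/(6B^2)$. We make $n$ steps. Before a step, the Hamiltonian on $D(s,a)$ is $Z+Y+P$, where $Y$ is autonomous, $|Y|\le2\varepsilon_0$ and $|P|\le\varepsilon\le\varepsilon_0$.

Expand $P=\sum_jP_je^{ij\tau}$ and define
$$\chi=-\sum_{j\ne0}e^{ij\tau}\int_0^{t_j}e^{ijt}\,P_j\circ\phi^t\,dt,\qquad t_j=il\operatorname{sign}j .$$
This function is real on the real domain. Since $|P_j|\le\varepsilon e^{-|j|a}$, we have $|\chi|\le C\varepsilon/d$ on $D(s-l,a-d)$.

Applying $ij+\{\cdot,Z\}$ to the $j$-th integrand gives its $t$-derivative. Hence
$$W:=\{Z,\chi\}-\partial_\tau\chi=-(P-P_0)+\sum_{j\ne0}B^{-|j|}e^{ij\tau}P_j\circ\phi^{t_j}.$$
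The last sum is at most $2\varepsilon/(B-1)$.

Let $\Phi^t$ be the flow of $\chi$ with $\tau$ frozen. Its vector field is at most $CB^2\varepsilon/d^2$ on $D(s-l,a-2d)$. So it maps $D(s-l,a-3d)$ into that set for all complex $|t|\le t_*=cd^3/(B^4\varepsilon)$.

The change $\Phi^1$ gives the Hamiltonian
$$Z+\int_0^1W\circ\Phi^t\,dt+(Y+P)\circ\Phi^1 .$$
By Cauchy's estimate in $t$, this differs from $Z+W+Y+P$ by at most
$$C\varepsilon_0/t_*\le CB^{10}\varepsilon_0\varepsilon\le\varepsilon/B .$$
Thus $Y$ is replaced by $Y+P_0$, and $\varepsilon$ by $4\varepsilon/B$.

After $n$ steps we have $a=r/2$ and
$$|P_*|\le\varepsilon_0(4/B)^n\le\varepsilon_0B\exp\big[-(1-\log4/\log B)S\big].$$
The displacements and the averages $P_0$ sum geometrically. Every operation respects the symmetry. ∎

### 3.3 Growth of deviation vectors

The next estimate assumes nothing about the critical points of $K$.

**Lemma 3.** *Let $U$ be a disc or round annulus of radius at most $B$, where $B\ge1$. Suppose $\|K\|_{C^3(U)}\le B$ and $\|P(\cdot,\tau)\|_{C^2(U)}\le\varepsilon\le1/2$. Let $\varphi^T$ be the evolution map of $K+P$. If the orbits from $U'\subset U$ stay in $U$ up to time $T\ge\varepsilon^{-1/3}$, then*
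$$\int_{U'}\log\|D\varphi^T\|\,d\zeta\le CB^4\,T\varepsilon^{1/6}.$$

*Proof.* Let $\Omega$ be the symplectic matrix, $\mathsf S=D^2K$ and $V=\Omega\nabla K$. Along an orbit, $V$ and any deviation vector $v$ satisfy
$$\dot v=\Omega\mathsf Sv+O(\varepsilon|v|),\qquad \dot V=\Omega\mathsf SV+O(B\varepsilon).$$
Put
$$\rho=\varepsilon^{1/3},\quad \nu=\varepsilon^{5/6},\quad m=\sqrt{|V|^2+\rho^2},\quad a=\nabla K\cdot v,\quad b=\nu|v|/m .$$
We estimate the growth of the norm $|a|+b$ of $v$.

The leading terms in $\dot a$ cancel, because $\Omega$ is antisymmetric. Therefore
$$|\dot a|\le CB\varepsilon|v|\le CB^2\varepsilon^{1/6}b .$$

Let $q(v)=v\cdot\Omega\mathsf Sv/|v|^2$. Then
$$\frac{\dot b}{b}=\frac{\rho^2}{m^2}q(v)+\frac{|V|^2}{m^2}\big(q(v)-q(V)\big)+O(B\varepsilon/\rho).$$
Moreover,
$$|q(v)-q(V)|\le2\|\mathsf S\|\,|\sin\angle(v,V)|=\frac{2\|\mathsf S\|\,|a|}{|V||v|}.$$
The middle term thus contributes at most $CB\nu|a|/\rho^2=CB\varepsilon^{1/6}|a|$ to $\dot b$. Altogether,
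$$\frac{d}{d\tau}\log(|a|+b)\le\frac{\rho^2\|\mathsf S\|}{m^2}+CB^2\varepsilon^{1/6}.\tag{7}$$

To integrate the first term, put $K_j=\partial_jK$. Integration by parts gives
$$\int_U\frac{\rho^2(\partial_iK_j)^2}{\rho^2+K_j^2}=\int_U\partial_iK_j\;\partial_i\Big(\rho\arctan\frac{K_j}{\rho}\Big)\le CB^3\rho .$$
Since $m^2\ge\rho^2+K_j^2$ and $\rho\le m$, the Cauchy–Schwarz inequality yields
$$\int_U\rho^2\|\mathsf S\|/m^2\le CB^{5/2}\varepsilon^{1/6}.$$

The right side of (7) does not depend on $v$. Integrate it over time and over $U'$, using preservation of area. Passing between $|a|+b$ and $|v|$ at the two ends costs at most $CB^2\log(2B/\varepsilon)$. This is absorbed because $T\ge\varepsilon^{-1/3}$. ∎

## 4 Results and orbit classification

### 4.1 Statement

**Theorem.** *Let $0<\delta<1/100$ and $\kappa=\pi\sqrt3/14$. For every sufficiently small $h>0$, the surface $\Sigma_h$ is a disjoint union of invariant sets: a loop region $\mathcal L_h$, a linear region $\mathcal S_h$, and a separatrix layer $\mathcal C_h$. They have the following properties.*

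*(a) Their measures satisfy*
$$\mu(\mathcal S_h)=\frac{4\sqrt h}{\sqrt3\,\pi}+O(h^{3/2}),\qquad \mu(\mathcal C_h)\le\exp\big[-(\kappa-\delta)h^{-3/2}\big].$$

*(b) Outside a set of measure at most*
$$h^{(1/14-\delta)/h},$$
*the surface $\Sigma_h$ is filled by analytic invariant tori with quasi-periodic motion. They are deformations of the loop and linear tori of Section 2.3.*

*(c) The Lyapunov exponent satisfies*
$$\int_{\Sigma_h\setminus\mathcal C_h}\Lambda\,d\mu\le\exp\big(-e^{1/h}\big).$$

From now on, constants may depend on $\delta$.

A *chart* is a $\tau$-periodic analytic change of variables that brings the Hamiltonian to the form $g(J)+P$ on a disc or round annulus, called its *core*. Here $J$ denotes the new action. We require that:

- the core has radius at most $h^{-C}$, and inner radius at least $h^C$ if it is an annulus;
- $g$ and $P$ are holomorphic in its complex $h^C$-neighbourhood, where $|g|\le h^{-C}$ and $|g''|\ge h^C$;
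- original area equals chart area times a constant not exceeding one;
- the change and its inverse have first derivatives at most $\exp(Ch^{-3/2})$.

The *size* of the chart is $\sup|P|$. We shall cover $\{J\le0.66\}$, apart from the layer, by at most $h^{-C}$ cores of very small size. The integer $N$ of Lemma 1 is chosen last, so large that $h^N$ meets all the polynomial smallness conditions below.

### 4.2 The loop zone

For real $J_0\in[0,0.7]$ put $\ell=|1-2J_0|$. Suppose $\ell\ge M\sqrt h$, with $M$ a large constant.

**Imaginary-time flow.** Follow the flow of $G$ in imaginary time $is$, starting within $2h^2$ of a real point with $J=J_0$. Put $R=\max(|\xi|,|\eta|)$, so that $R(0)\le1$. For a small constant $c_0$, consider the conditions
$$|J-J_0|\le\delta\ell/4,\qquad hR^3\le c_0\ell^2 .\tag{8}$$
While they hold,
$$h^2(1+R^3)\le(M^{-2}+c_0)h\ell^2 .$$

By (2) and conservation of $G$, we get $|g_0(J)-g_0(J_0)|\le C(M^{-2}+c_0)h\ell^2$. On the circle $|J-J_0|=\delta\ell/4$ this difference is at least $\delta h\ell^2/4$. So the first condition in (8) cannot fail first, provided $c_0$ is small and $M$ is large.

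The equations $\dot\xi=i\partial_\eta G$ and $\dot\eta=-i\partial_\xi G$, together with (2), give
$$|dR/ds|\le\big[|g_0'(J)|+Ch^2(1+R^3)\big]R\le\tfrac73(1+\delta)h\ell R .\tag{9}$$

Take
$$|s|\le S_1:=\frac{(1-3\delta)\log(1/h)}{7h}.$$
Then (9) gives $hR^3\le h^{1-\ell(1-2\delta)}$. There are two cases.

- If $\ell\ge1/\log(1/h)$, this is at most $h^{2\delta}<c_0\ell^2$.
- Otherwise it is at most $eh\le e\ell^2/M^2<c_0\ell^2$, after increasing $M$.

Hence (8) persists up to time $S_1$, and the orbit stays in the domain of Lemma 1.

Apply Lemma 2 with $Z=G$, $P=F-G$, $X=\{J\le0.7,\ \ell\ge M\sqrt h\}$, $r=h^2$ and $B=h^{-2}$. The remainder is at most
$$h^{(1-4\delta)/(7h)}.\tag{10}$$

Near $J=0$ we can do better. Let $a=6(4A+2)$, $X=\{J\le2h^a\}$ and $r=1/B=h^a$. Now $R(0)\le2h^{a/2}$, so (9) keeps $R\le1$ for $|s|\le a\log(1/h)/(5h)$. Lemma 2 gives a remainder at most
$$h^{a/(6h)}.\tag{11}$$

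**Charts.** We first apply (I) to $G$.

- On the disc $J\le0.4$, we have $G/h=\frac7{12}(1-2J)^2+O(h)$.
- For $0.3\le J_0\le0.7$, use the variable $p'=(J-J_0)/\ell$ on the ring $|p'|\le1/10$. There $G/(h\ell^2)=\frac7{12}(1\mp2p')^2+O(M^{-2})$.

Both expansions hold on fixed complex neighbourhoods. So $G$ becomes a function of the action, with second derivative at least a power of $h$.

In these coordinates, each averaged Hamiltonian $K$ above differs from $G$ by $O(h^N)$ on a neighbourhood of width $h^C$. A second use of (I), followed by Cauchy's estimate, gives charts. They cover $\{J\le0.66,\ \ell\ge2M\sqrt h\}$. One is a disc $J\le h^a$, of size at most $h^{-C}$ times (11). The others are annuli, of size at most $h^{-C}$ times (10).

### 4.3 The pendulum zone

It remains to treat $|p|\le2M$, where we use (5).

**Near the separatrices.** Let $X$ be the union of the separatrices and saddles of $\mathcal P$. By (6), compactness and continuous dependence, the hypotheses of Lemma 2 hold with a small constant $r$, $B=h^{-2}$ and $S=(\kappa-\delta/4)h^{-3/2}$. On a fixed complex neighbourhood of $X$, the Hamiltonian becomes
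$$h^{3/2}k+P_*,\qquad k=\mathcal P-\tfrac7{18}+O(h),\qquad |P_*|\le\exp\big[-(\kappa-\delta/3)h^{-3/2}\big].$$
By symmetry, the three saddles of $k$ have the same value, which we take to be zero.

Consider a closed level curve $k=e$ with $0<|e|\le e_*$, where $e_*$ is a small constant. We need its action–angle variables with losses only logarithmic in $|e|$.

Near each saddle there are analytic symplectic coordinates in which $k$ is a function of $\zeta_1\zeta_2$ [M56]. Their domain and bounds are uniform in $h$, since $k$ converges to $\mathcal P-7/18$. In them the flow is $(\zeta_1e^{\omega t},\zeta_2e^{-\omega t})$, with $\omega$ analytic in the energy. The passage through the saddle takes the time $\omega^{-1}\log(\mathrm{const}/|\zeta_1\zeta_2|)$. The other arcs take bounded times, analytic in the energy. The period is therefore
$$T(e)=-a_1(e)\log|e|+a_2(e),\qquad a_1(0)\ge c,$$
with $a_1,a_2$ uniformly analytic. Writing $l_e=\log(1/|e|)$, we get $T\asymp l_e$ and $|T'|\asymp1/|e|$.

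Now let the energy be complex, with $|e'-e|\le c|e|$. Then $\zeta_1\zeta_2$ changes by a relative amount $O(c)$, while $\omega t$ and $T$ change by $O(c)$. The explicit flow shows that the complex orbit stays within $O(c)$ of the real one, for times within $c$ of $[0,T(e)]$.

Hence the action–angle map, with action $\mathcal I$ and $d\mathcal I/de=T/2\pi$, is holomorphic with values in $X_{r/2}$ on a domain with action radius $c|e|$ and angle width $c/l_e$.

Rescale the action by $1/|e|$, and translate it so that it is at least one. The perturbation becomes $P_*/|e|$, and the twist becomes
$$|g''|=h^{3/2}|e|\,\frac{4\pi^2|T'|}{T^3}\asymp h^{3/2}l_e^{-3}.$$
Put
$$e_{\min}=\exp\big[-(\kappa-2\delta/3)h^{-3/2}\big].$$
For $|e|\ge e_{\min}$ we have $l_e\le h^{-3/2}$. We have thus obtained a chart of size at most $\exp(-\delta h^{-3/2}/3)$. Its derivatives are bounded by powers of $1/|e|$. A total of $O(h^{-3/2})$ such charts cover $e_{\min}\le|k|\le e_*$.

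**Away from the separatrices.** Apply Lemma 2 with $X=\{|p|\le3M\}$, a constant $r$, and $S=ch^{-3/2}$. The period of the pendulum has nonzero derivative with respect to energy on every regular family of closed curves, including at the minima.

Apply (I) in the action–angle variables of $\mathcal P$, using Cartesian ones at the minima. This gives finitely many charts of size at most $\exp(-ch^{-3/2})$, covering the rest of $|p|\le2M$.

The different averaging transformations are within $h^{N-C}$ of the identity. The overlaps between the zones are wider than this, so the covering has no gaps.

### 4.4 Percentages: proof of (a) and (b)

In an annular chart of size at most $\varepsilon$, (II) leaves an exceptional set of measure at most $h^{-C}\sqrt\varepsilon$.

In a disc chart, put $\sigma=\varepsilon^{1/(4A+2)}$, discard $J<\sigma$, and apply (II) with $\sigma^2$ in place of $\sigma$. This is allowed because $\sigma$ is smaller than every power of $h$. The exceptional set has measure $O(\sigma)$.

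The resulting contributions are:

| Charts | Exceptional measure |
|---|---|
| Loop annuli | at most $h^{-C}h^{(1-4\delta)/(14h)}$ |
| Disc at $J=0$ | at most $h^{-C}h^{1/h}$ |
| Pendulum zone | at most $\exp(-ch^{-3/2})$ |

Choose one invariant torus in each of the two charts at $e=2e_{\min}$ and the three charts at $e=-2e_{\min}$. Let $\mathcal C_h$ be the invariant region between these five tori. It lies in $\{|k|\le3e_{\min}\}$, whose area is $O(e_{\min}\log(1/e_{\min}))$. This gives the bound on $\mu(\mathcal C_h)$.

Let $\mathcal S_h$ be the union of the three regions enclosed by the librating tori, and let $\mathcal L_h$ be the rest of $\Sigma_h$. The saddles and separatrices of $k$ are $O(h)$-close to those of $\mathcal P$. By (4),
$$\mu(\mathcal S_h)=(1+O(h))\frac{\sqrt h}{2\pi}\Big(\frac8{\sqrt3}+O(h)\Big),$$
which proves (a).

Adding the layer and the contributions in the table, and using the reflection to cover the rest of $\Sigma_h$, proves (b).

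### 4.5 Lyapunov exponents: proof of (c)

Put $Q=e^{3/h}$. For small $h$, every chart has size at most $Q^{-41}$. Let $f$ be the return map to $\tau=0$.

**A slow system near each action.** Fix a chart and an action $J_1$ in its core. By Dirichlet's theorem there is a fraction $\omega=j/q$, with $1\le q\le Q$, such that
$$|g'(J_1)-\omega|\le\frac1{qQ}.$$
Put $\gamma=|g''(J_1)|$ and $\rho=1/(\gamma qQ)$. Then $h^CQ^{-2}\le\rho\le h^{-C}Q^{-1}$. Consequently $g''=(1+o(1))g''(J_1)$ on $|J-J_1|\le5\rho$.

Pass to the frame rotating with frequency $\omega$, and use the time $\tau/q$. The system is again $2\pi$-periodic. Its autonomous part is
$$Z=q\big[g(J)-g(J_1)-\omega(J-J_1)\big],$$
and its perturbation is at most $Q^{-40}$.

Let $X=\{J\ge0,\ |J-J_1|\le4\rho\}$ and $r=1/B=Q^{-3}$. On $X_{2r}$ we have $|Z'|\le7/Q$. For imaginary times up to $S=\sqrt Q$, the flow of $Z$ is a complex rotation by an angle at most $7/\sqrt Q$. It therefore stays in the domain of the chart.

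Lemma 2 and Cauchy's estimate give a Hamiltonian $K+P_*$ with
$$|K-Z|\le2Q^{-40},\qquad \|K\|_{C^3(X)}\le Q^C,\qquad \|P_*\|_{C^2(X)}\le\varepsilon:=e^{-\sqrt Q/2}.$$
The change of variables moves points by $O(Q^{-22})$, which is much less than $\rho$.

**Confinement.** Taylor's formula gives
$$|Z|\le2q\gamma\rho^2\ \text{ for }|J-J_1|\le\rho,\qquad |Z|\ge3q\gamma\rho^2\ \text{ for }|J-J_1|=4\rho .$$
The gap $q\gamma\rho^2$ is at least $h^CQ^{-3}$.

Set $n=\lfloor\varepsilon^{-1/2}\rfloor$. During $n$ iterates of $f$, the value of $K$ changes by at most $Q^C\varepsilon^{1/2}$, which is far less than the gap. Thus orbits starting in $|J-J_1|\le\rho/2$, in the chart variables, stay in $X$ for these $n$ iterates.

**Summation.** Apply Lemma 3 with $T=2\pi n/q$. The changes of variables at the two ends add at most $Ch^{-3/2}$ to the logarithm of the derivative. Hence
$$\frac1n\int_{|J-J_1|\le\rho/2}\log\|Df^n\|\le Q^C\varepsilon^{1/6}.$$
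At most $Q^C$ such pieces cover all the cores.

Choose an invariant torus near $J=0.65$, and let $\mathcal V$ be the region inside it with $\mathcal C_h$ removed. This set is invariant, and its section is covered by the cores. On an invariant set, subadditivity bounds the integral of the exponent of $f$ by the integral of $n^{-1}\log\|Df^n\|$. This integrand is nonnegative, so overlaps do no harm.

The return time is $2\pi(1+O(h))$. Together with (4), this gives
$$\int_{\mathcal V}\Lambda\,d\mu\le Q^C\varepsilon^{1/6}=\exp\Big(\frac Ch-\frac1{12}e^{3/(2h)}\Big).$$
The set $\Sigma_h\setminus\mathcal C_h$ is covered by $\mathcal V$ and its mirror image. This proves (c) and completes the proof of the theorem. ∎

### 4.6 Consequences

**Corollary.** *For each $\delta>0$ and all sufficiently small $h$:*

1. *The chaotic orbits, those with $\Lambda>0$, have measure at most $h^{(1/14-\delta)/h}$.*
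2. *The Kolmogorov–Sinai entropy of $\mu$ is at most $\exp[-(\kappa-\delta)h^{-3/2}]$.*
3. *The bound in item 2 also holds for the measure of the orbits with $\Lambda>\exp(-\frac12e^{1/h})$.*
4. *On the $(y,\dot y)$ plane, defined by $x=0$ and $\dot x>0$, the linear region occupies the area fraction $4\sqrt h/(\sqrt3\pi)+O(h)$. The bounds in items 1 and 3 hold for area fractions there.*

*Proof.* Apply the theorem with a smaller $\delta$. Item 1 holds because $\Lambda=0$ on the tori. Item 2 follows from (a), (c), the bound $\Lambda\le C$, and Pesin's formula [P77], which identifies the entropy with $\int\Lambda\,d\mu$. Item 3 follows from (a), (c) and Markov's inequality.

For item 4, apply Sturm comparison to $\ddot x=-(1+2y)x$, where $|y|\le C\sqrt h$. Every orbit except the oscillation along the $y$-axis returns to the plane after a time $2\pi+O(\sqrt h)$. Liouville measure is proportional to $dy\,d\dot y\,dt$. So the area fraction of any invariant set is $1+O(\sqrt h)$ times its measure $\mu$. ∎

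## 5 Discussion and conclusions

We have determined how the orbit families share the bounded energy surface as $h\to0$. The conclusions are as follows.

1. The linear family has asymptotic fraction $4\sqrt h/(\sqrt3\pi)\approx0.735\sqrt h$, and the loop fraction tends to one.
2. All other orbits together, including secondary resonances and chaotic orbits, occupy at most $h^{(1/14-o(1))/h}$. The gain over $e^{-c/h}$ comes from the threefold symmetry: the precession angle first enters the normal form at degree six, which allows an imaginary time of order $h^{-1}\log(1/h)$ in Section 4.2.
3. Apart from a doubly exponentially small fraction, orbits with Lyapunov time shorter than $\exp(\frac12e^{1/h})$ lie in one layer. Its measure is at most $\exp[-(\pi\sqrt3/14-o(1))h^{-3/2}]$.
4. No third geometric family has appreciable measure. We suspect that the box orbits reported at low energy in [Z15] are slowly precessing loops. This is an interpretation of that frequency classification, and we have not proved it.

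The results have two limitations. First, the energy threshold is not made explicit, so we make no claim at the particular energies sampled in [Z15]. Second, the estimates on chaos are upper bounds. We expect $\pi\sqrt3/14$ to be the optimal constant, since it is the distance to the singularities of the separatrix. A matching lower bound would require proving that the separatrices split, which we have not done.

## References

- [AKN06] V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed., Springer (2006).
- [AZ01] G. Arioli, P. Zgliczyński, J. Differential Equations 171, 173 (2001).
- [B73] M. Braun, J. Differential Equations 13, 300 (1973).
- [BC16] L. Biasco, L. Chierchia, Explicit estimates on the measure of primary KAM tori, arXiv:1612.01903.
- [BC19] L. Biasco, L. Chierchia, On the measure of KAM tori in two degrees of freedom, arXiv:1912.02463.
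- [CCS24] O. Costin, R. Costin, K. Sehgal, Long time evolution of the Hénon–Heiles system for small energy, arXiv:2411.16071.
- [CKR83] R. C. Churchill, M. Kummer, D. L. Rod, J. Differential Equations 49, 359 (1983).
- [FS90] E. Fontich, C. Simó, Ergodic Theory Dynam. Systems 10, 295 (1990).
- [G66] F. G. Gustavson, Astron. J. 71, 670 (1966).
- [GLS25] C. Grotta-Ragazzo, L. Liu, P. A. S. Salomão, Non-resonant Hopf links near a Hamiltonian equilibrium point, arXiv:2503.03226.
- [HH64] M. Hénon, C. Heiles, Astron. J. 69, 73 (1964).
- [L92] P. Lochak, Russian Math. Surveys 47(6), 57 (1992).
- [M56] J. Moser, Comm. Pure Appl. Math. 9, 673 (1956).
- [N81] A. I. Neishtadt, J. Appl. Math. Mech. 45, 766 (1981).
- [N84] A. I. Neishtadt, J. Appl. Math. Mech. 48, 133 (1984).
- [P77] Ya. B. Pesin, Russian Math. Surveys 32(4), 55 (1977).
- [T98] D. Treschev, Physica D 116, 21 (1998).
- [T03] D. Treschev, Continuous averaging in dynamical systems, arXiv:math/0304459.
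- [Z15] E. E. Zotos, Classifying orbits in the classical Hénon–Heiles Hamiltonian system, arXiv:1502.02510.
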